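\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\bA}{{\mathbb A}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\mld}{\operatorname{mld}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Bir}{\operatorname{Bir}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\gr}{\operatorname{gr}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
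\newtheorem{prob}[thm]{Problem}

\title{Birational rigidity of factorial nodal quartic 3-folds\\
in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We consider a factorial quartic 3-fold with ordinary double points over an
algebraically closed field of any characteristic, including 2 and 3.
We prove that it is birationally rigid, and in particular not rational.
Its birational automorphism group is generated by the automorphisms and by
involutions attached to nodes, to lines through one or two nodes, and to
conics through five nodes. We show that the last type occurs already over
the complex numbers. We also prove that, in every characteristic, the
blow-up is the only divisorial contraction to a 3-dimensional node.
\end{abstract}

\section{Introduction}

\noindent
We work over an algebraically closed field $k$ and make no assumption on its
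characteristic. A {\sl node} is a 3-dimensional hypersurface singularity whose
projectivized tangent cone is a smooth quadric surface.
By a {\sl factorial nodal quartic} we mean a quartic hypersurface
$X=(F=0)\subset\bP^4$ whose singular points are nodes and whose class group
$\Cl X$ is generated by the hyperplane class $H=-K_X$.

A {\sl Mori fiber space} is a morphism $\pi:V\to U$ of normal projective
varieties such that $V$ is $\bQ$-factorial and terminal,
$\pi_*\cO_V=\cO_U$, $\dim U<\dim V$, $\rho(V/U)=1$, and $-K_V$ is $\pi$-ample.
We say that $X$ is {\sl birationally rigid} if $V\simeq X$ for every Mori
fiber space $V\to U$ with $V$ birational to $X$.

The rigidity of smooth quartics goes back to Iskovskikh and Manin \cite{IM},
and Pukhlikov's proof \cite{P2} of it does not depend on the characteristic.
Complex quartics with one node were treated by Pukhlikov \cite{P1} and
Corti \cite{Co}. For an arbitrary number of nodes, the known result is the
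following:

\begin{thm}[Mella \cite{Me}]\label{mella}
A factorial nodal quartic over $\bC$ is birationally rigid.
\end{thm}

The proof uses the Sarkisov program, the connectedness theorem, and the
singularities of general members of linear systems. These rest on vanishing
theorems and on Bertini's theorem, both of which can fail in positive
characteristic. There is a further difficulty in small characteristic.
The involutions in the proof come from double covers and from fibrations in
plane cubics, and these might be inseparable or quasi-elliptic.
This leads to the following problem.

\begin{prob}\label{problem}
Does Theorem \ref{mella} hold in every characteristic?
\end{prob}

We answer it affirmatively.

\begin{thm}\label{main}
Let $X$ be a factorial nodal quartic over $k$. Then $X$ is birationally
rigid. The group $\Bir X$ is generated by $\Aut X$ and by birational
involutions $\tau_Z$, where $Z\subset X$ is of one of the following types:
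\begin{enumerate}
\item[\rm(a)] a node;
\item[\rm(b)] a line containing exactly one or exactly two nodes;
\item[\rm(c)] a smooth conic containing exactly five nodes, whose plane $\Pi$
satisfies $X\cap\Pi=2Z$.
\end{enumerate}
\end{thm}

\begin{cor}
A factorial nodal quartic is not rational, in any characteristic.
\end{cor}

The involution $\tau_Z$ is constructed in Lemma \ref{involution}, under a
finiteness condition on $Z$ stated there.
Theorem \ref{main} is deduced from the next statement on linear systems.
For a node $P$, we denote by $\mult_P$ the order along the exceptional
divisor of the blow-up at $P$.

\begin{thm}\label{centers}
Let $X$ be a factorial nodal quartic and $\cM\subset|nH|$, $n>0$, a linear
system without fixed components. If $(X,\frac1n\cM)$ is not canonical, then
$\mult_Z\cM>n$ for some node or irreducible curve $Z$.
Every irreducible curve $Z$ with $\mult_Z\cM>n$ is of type {\rm(b)} or {\rm(c)}.
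\end{thm}

To our knowledge, the descriptions of these centers over $\bC$ in \cite{Me}
and \cite{Sh} involve only nodes and lines.
Example \ref{conic} shows that type (c) cannot be removed from
Theorem \ref{centers}, even over $\bC$. Our proofs do not use the results of
these two papers.

The local part of the argument also gives the following, which is due to
Corti \cite{Co} in characteristic $0$ (see also \cite{K1}).

\begin{cor}\label{contraction}
Let $P$ be a node of a 3-fold $X$ with terminal singularities.
Let $f:Y\to X$ be a projective birational morphism such that $Y$ is terminal,
$-K_Y$ is $f$-ample, and the exceptional locus is a prime divisor mapping to $P$.
Then $f$ is the blow-up at $P$.
\end{cor}

We follow the method of maximal singularities. The use of test classes, of
surfaces through a plane section, and of anticanonical double covers comes
from \cite{CPR}, \cite{CM} and \cite{Me}.
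In place of the connectedness theorem we restrict to an exceptional divisor by
Inversion of Adjunction and estimate degrees there, as in \cite{K2} and
\cite[Lemma 5.2]{I2}. Along smooth curves we use a weighted blow-up with weight
$(1,1,2)$. Inseparable double covers are excluded by the rank of the class group.

Section 2 collects the quoted results and the Noether--Fano inequality.
Section 3 describes the weighted blow-up along a curve and its intersection
numbers. Section 4 constructs the involutions. The statements above are
proved in Section 5.

\section{Preliminaries}

Let $A$ be a normal $\bQ$-Gorenstein variety and $G$ a prime divisor over $A$.
We write $v_G$ for its valuation and $k_G$ for its discrepancy.
For non-zero ideals $\fa_i$ and positive real numbers $c_i$ we put
$$a\Bigl(G;A,\prod\fa_i^{c_i}\Bigr)=k_G+1-\sum c_iv_G(\fa_i).$$
The infimum of these numbers over all $G$ with center at a closed point $P$ is
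denoted by $\mld(P;A,\prod\fa_i^{c_i})$. It is negative as soon as the center
of some divisor with negative log discrepancy contains $P$.

We quote two results. Both hold in every characteristic.

\begin{thm}[Inversion of Adjunction, \cite{EM}, \cite{IR}]\label{ioa}
Let $S$ be a smooth prime divisor on a smooth variety $A$, with ideal $I_S$.
Let $P\in S$ be a closed point and $\fa$ an ideal with $\fa\cO_S\ne0$.
If $\mld(P;A,I_S\cdot\fa^c)<0$, then $\mld(P;S,(\fa\cO_S)^c)<0$.
\end{thm}

\begin{thm}[\cite{K2}, \cite{I1}; see {\cite[Corollary 1.2]{I2}}]\label{surface}
Let $P$ be a closed point of a smooth surface $S$ with $\mld(P;S,\fa^c)<0$.
Then there are formal coordinates at $P$ and positive integers $w_1,w_2$ such
that the monomial valuation $v$ with weight $(w_1,w_2)$ satisfies
$c\cdot v(\fa)>w_1+w_2$.
\end{thm}

From now on, $X$ is a factorial nodal quartic unless otherwise stated.
It is terminal, it contains no plane, and all its hyperplane sections are integral.

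\begin{defn}
Let $\cM\subset|nH|$ be a linear system without fixed components and with base
ideal $\fb$. A prime divisor $G$ over $X$ is {\sl maximal} for $\cM$ if
$a(G;X,\fb^{1/n})<1$. Thus $(X,\frac1n\cM)$ is canonical exactly when there is
no maximal divisor.
\end{defn}

The next lemma is classical. We recall the proof to show that it needs no
assumption on $k$.

\begin{lem}[Noether--Fano inequality]\label{nf}
Let $\pi:V\to U$ be a Mori fiber space and $\varphi:X\dashrightarrow V$ a
birational map. Fix a very ample divisor $M_V\sim-\mu K_V+\pi^*L$, where
$\mu>0$ and $L$ is ample on $U$ {\rm(}$L=0$ if $U$ is a point{\rm)}.
Let $\cM\subset|nH|$ be the proper transform of $|M_V|$.
If $\cM$ has no maximal divisor, then $\varphi$ is an isomorphism.
\end{lem}

\begin{proof}
Let $W$ be the normalization of the graph, with projections $p:W\to X$ and
$q:W\to V$, and put $M_W=q^*M_V$. Then
$$K_W+\tfrac1nM_W\sim_\bQ G,\qquad
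K_W+\tfrac1\mu M_W\sim_\bQ\tfrac1\mu q^*\pi^*L+G'.$$
Here $G$ is effective and $p$-exceptional, while $G'$ is effective and its
components are exactly the $q$-exceptional divisors.
Push the first relation to $V$ and intersect it with a curve in a fiber of
$\pi$ through a general point. We get $\mu\ge n$. Next intersect
$$G\sim_\bQ\bigl(\tfrac1n-\tfrac1\mu\bigr)M_W+\tfrac1\mu q^*\pi^*L+G'$$
with $(p^*H)^2$. The left side gives $0$, and each term on the right gives a
non-negative number. Hence $U$ is a point, and every $q$-exceptional divisor
is $p$-exceptional.

If a $p$-exceptional divisor $D$ were not $q$-exceptional, then $q_*D$ would be
ample, because $\rho(V)=1$. The divisor $q^*q_*D$ would be both big and
$p$-exceptional, which is impossible. So $\varphi$ is an isomorphism in
codimension one. It takes an ample divisor to an ample divisor, hence it is an
isomorphism.
\end{proof}

\section{Weighted blow-ups along curves}

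In this section $\Gamma\subset X$ is a smooth rational curve of degree $d$
which contains exactly $\delta$ nodes. Let $J$ and $I$ be its ideals in $\bP^4$
and in $X$. Let $I^{(j)}$ be the ideal of functions of order at least $j$ at the
generic point of $\Gamma$. The equation of $X$ defines a non-zero section $dF$
of $(J/J^2)\otimes\cO_{\bP^4}(4)$.

\begin{defn}
A local section $z$ of $J$ is {\sl tangential} at $P\in\Gamma$ if its class
generates, at $P$, the line subbundle of $J/J^2$ determined by $dF$.
\end{defn}

Given such a $z$, choose a regular system of parameters $s,y_1,y_2,z$ of
$\cO_{\bP^4,P}$ with $J=(y_1,y_2,z)$. We give these parameters the weights
$0,1,1,2$. Put $\varepsilon=1$ if $P$ is a node and $\varepsilon=0$ otherwise.

\begin{lem}\label{local}
The section $dF$ has order $\varepsilon$ at $P$. The ideal $I^{(j)}$ is
generated at $P$ by the monomials in $y_1,y_2,z$ of weight at least $j$, and
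$$\bigoplus_j\bigl(I^{(j)}/I^{(j+1)}\bigr)_P\simeq
\cO_{\Gamma,P}[y_1,y_2,z]/(s^\varepsilon z+Q),$$
where $Q$ is a quadratic form in $y_1,y_2$. If $P$ is a node, then $s\nmid Q$.
\end{lem}

\begin{proof}
Up to a unit, the local equation of $X$ is $s^ez+g$ with $g\in J^2$, where $e$
is the order of $dF$ at $P$. We have $e=0$ if and only if $X$ is smooth at $P$.
If $e\ge2$, the tangent cone does not involve $s$, so $P$ is not a node.
Hence $e=\varepsilon$, and the initial form of the equation is
$s^\varepsilon z+Q$. At a node we have $s\nmid Q$, since otherwise the
equation of the tangent cone is divisible by $z$.

The initial form is therefore irreducible, so the graded ring of the weight
filtration on $\cO_{X,P}$ is a domain. In particular, the ideals of this
filtration with $j>0$ are $I$-primary. At the generic point of $\Gamma$ we have
$z\in I^2$, so there they are the powers of $I$. Thus they are the $I^{(j)}$.
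\end{proof}

\begin{defn}
We call $Y=\Proj\bigoplus_jI^{(j)}\to X$ the {\sl weighted blow-up} of $X$
along $\Gamma$. We denote its exceptional divisor by $E$ and the pull-back of $H$
again by $H$, and we put $B=H-E$.
\end{defn}

By Lemma \ref{local}, $Y$ is a normal projective variety and $E$ is a prime
divisor. Moreover $I^{(2)}\cO_Y=\cO_Y(-2E)$ is invertible and ample over $X$.
Since $\Cl Y=\bZ H\oplus\bZ E$, the variety $Y$ is $\bQ$-factorial.

The fiber over $P\in\Gamma$ is the curve in $\bP(1,1,2)$ obtained by putting
$s=0$ in $s^\varepsilon z+Q=0$. It contains the point $(0:0:1)$ if and only if $P$
is a node. In that case we call this point the {\sl vertex} over $P$.
A form of degree $e$ which lies in $I^{(j)}$ gives a section of $eH-jE$.
On the fiber over $P$, the zeros of this section are those of its part of
weight $j$.

If $\Gamma$ is cut out scheme-theoretically by forms of degree $e$, the
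corresponding sections of $eH-E$ vanish simultaneously only at the vertices.
Consequently,
\begin{equation}\label{nef}
\begin{array}{l}
B\ \mbox{is nef if $\Gamma$ is a line;}\\
H+B\ \mbox{is nef if $\Gamma$ is a conic or a twisted cubic.}
\end{array}
\end{equation}

\begin{lem}\label{numbers}
We have $H^3=H^2B=4$, $HB^2=4-d$ and $B^3=2-2d+\delta/2$.
\end{lem}

\begin{proof}
A general hyperplane avoids the nodes, so $H^2E=0$ and $HE^2=-d$.
Put $\gr_j=I^{(j)}/I^{(j+1)}$. The bundle $\gr_1$ is the quotient of $J/J^2$,
which has degree $2-5d$, by a line subbundle of degree $\delta-4d$.
So it has rank $2$ and degree $2-d-\delta$.

The injection $\Sym^j\gr_1\to\gr_j$ is an isomorphism outside the nodes.
Filter its cokernel at a node by the degree in $z$. Since $s\nmid Q$, the graded
pieces are $z^ik[y_1,y_2]_{j-2i}$ for $i\ge1$. For even $j$ their total length is
$j^2/4$. Hence, for large even $j$,
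$$\chi(E,\cO_E(-jE))=\chi(\Gamma,\gr_j)
=\frac{j^2}{2}(2-d-\delta)+\frac{\delta j^2}{4}+O(j).$$
Therefore $E^3=2-d-\delta/2$, and the formulas follow.
\end{proof}

\begin{lem}\label{test}
Let $T\subset Y$ be a prime divisor and $N$ a divisor on $Y$ which is nef on $T$.
Assume $B\cdot T\cdot N\le0<H\cdot T\cdot N$.
Then $\mult_\Gamma\cM\le n$ for every $\cM\subset|nH|$ without fixed components.
\end{lem}

\begin{proof}
Put $m=\mult_\Gamma\cM$. The proper transform of $\cM$ satisfies
\begin{equation}\label{class}
\cM_Y\sim nH-mE=mB-(m-n)H.
\end{equation}
Its general member does not contain $T$. So $\cM_Y\cdot T\cdot N\ge0$, which
gives $m\le n$.
\end{proof}

We fix notation for two kinds of curves.

\medskip
\noindent{\bf Lines.}
Let $\Gamma=(x_2=x_3=x_4=0)$. Write $F=F_1+F_2+F_3+F_4$, where $F_j$ has degree
$j$ in $x_2,x_3,x_4$. By Lemma \ref{local} we have $\delta\le3$ and
\begin{equation}\label{line}
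F_1=\phi(x_0,x_1)\cdot z,\qquad\deg\phi=\delta,
\end{equation}
where the form $z$ has degree $4-\delta$ and is tangential at every point of $\Gamma$.

\medskip
\noindent{\bf Double conics.}
Let $\Gamma=(u=w=q=0)$ be a smooth conic in $\Pi=(u=w=0)$ with $X\cap\Pi=2\Gamma$.
We may write
\begin{equation}\label{double}
F=q^2+uA+wA'+g,\qquad g\in(u,w)^2,
\end{equation}
where $q,A,A'$ are forms in $x_0,x_1,x_2$. On $\Gamma\simeq\bP^1$ we have
$A=\phi a$ and $A'=\phi a'$. Here $\phi$ is a binary form of degree $\delta\le6$,
and $a,a'$ are coprime binary forms of degree $6-\delta$.

\begin{lem}\label{base}
Let $\Gamma$ be a double conic with $\delta\le5$.
The sections $u,w$ of $B$ vanish simultaneously exactly on an irreducible curve
$C\subset E$, which maps bijectively to $\Gamma$.
A function tangential at $P$, regarded as a section of $-2E$, does not vanish at
the point of $C$ over $P$.
Each member of the pencil spanned by $u,w$ meets $E$ in the union of $C$ and a
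non-empty finite set of fibers.
\end{lem}

\begin{proof}
Let $P\in\Gamma$ and suppose, by symmetry, that $a'(P)\neq0$.
Using local lifts of $a$ and $a'$, take $y_1=q$, $y_2=u$ and $z=au+a'w$.
By (\ref{double}), $Q$ is a unit times $y_1^2$ modulo $y_2$.
The weight one parts of $u$ and $w$ are multiples of $y_2$.
The equation $y_2=0$ defines exactly one point of the fiber, and $z\ne0$ there.
The common zero locus is an intersection of two $\bQ$-Cartier divisors, so it has
no isolated points. This proves the first assertion.

For the second assertion, we use tangential functions only of the form
$h\cdot(au+a'w)$ modulo $J\cdot(u,w)$, with $h$ a unit; that is, the assertion is
meant for tangential functions lying in the ideal $(u,w)$.
The weight two part of such a function is a unit times $z$ modulo $y_2$, so it
does not vanish at the point in question.

Finally, the weight one part of $\lambda u+\mu w$ vanishes on the whole fiber
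over $P$ exactly when $(a:a')(P)=(\lambda:\mu)$.
The map $(a:a'):\Gamma\to\bP^1$ is not constant, which proves the last assertion.
\end{proof}

\section{Double covers and involutions}

Let $Z$ be of type (a), (b) or (c) in Theorem \ref{main}.
If $Z$ is a curve, let $Y,E,B$ be as in Section 3.
If $Z$ is a node, let $Y\to X$ be its blow-up, $E$ the exceptional divisor,
and $B=H-E$. In all cases $\Cl Y=\bZ H\oplus\bZ B$, and $B$ is ample over $X$.

\begin{lem}\label{cover}
There is a morphism $\psi:Y\to\bP$ to the weighted projective space in the
following table, with $\psi^*\cO(1)\sim_\bQ B$.
If $\psi$ is generically finite, then $\deg\psi\le2$.
\begin{center}
\begin{tabular}{l|c|c|c}
$Z$ & $\bP$ & $HB^2$ & $c$\\ \hline
node & $\bP^3$ & $4$ & $4$\\
line, $\delta=2$ & $\bP(1,1,1,2)$ & $3$ & $6$\\
line, $\delta=1$ & $\bP(1,1,1,4)$ & $3$ & $12$\\
conic, $\delta=5$ & $\bP(1,1,2,2)$ & $2$ & $8$
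\end{tabular}
\end{center}
Here $c$ is defined as $HB^2$ times the product of the weights.
\end{lem}

\begin{proof}
In each case we give four forms, with the indicated degrees $e_i$, which define
sections of $e_iB$ without common zeros on $Y$.
One of the forms is linear. So $\deg\psi$ equals the degree of the map which
they define from the affine cone over $X$ to $\bA^4$.
It is enough to show that the generic fiber of this map is a subscheme of an
affine line defined by an equation of degree at most $2$.

{\bf Case 1.} {\sl $Z$ is the node $(1:0:0:0:0)$.}
Take $x_1,\ldots,x_4$. The polynomial $F$ has degree $2$ in $x_0$.

{\bf Case 2.} {\sl $Z$ is a line with $\delta=2$.}
Take $x_2,x_3,x_4$ and the quadric $z$ in (\ref{line}).
The first three sections vanish simultaneously only at the vertices, where $z\ne0$.
Fixing the values of the four forms gives a line in the $(x_0,x_1)$-plane.
On this line $F=\phi z+F_2+F_3+F_4$ has degree at most $2$.

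{\bf Case 3.} {\sl $Z$ is a line with $\delta=1$.}
We may assume $\phi=x_1$. Let $\alpha$ and $\alpha'$ be the coefficients of
$x_0^2$ in $z$ and in $F_2$. They are forms in $x_2,x_3,x_4$ of degrees $1$
and $2$, and $\alpha\ne0$. Then $l=(\alpha F_2-\alpha'z)/x_1$ is a polynomial,
linear in $x_0,x_1$ and cubic in $x_2,x_3,x_4$. The quartic $y=\alpha z+l$ satisfies
\begin{equation}\label{identity}
x_1y=\alpha F-\alpha'z-\alpha(F_3+F_4).
\end{equation}
Since $z\in I^{(2)}$, this shows that $y\in I^{(4)}$.
At the node we have $y\equiv\alpha^2\not\equiv0$ modulo $\fm^3$, where $\fm$ is the
maximal ideal in $X$. Every monomial of weight at least $4$ other than $z^2$ lies
in $\fm^3$. So $z^2$ occurs in $y$ with a unit coefficient, and $y$ does not
vanish at the vertex. We take $x_2,x_3,x_4,y$.

The generic fiber is defined over $k(x_2,x_3,x_4,\eta)$ by $y=\eta$ and $F=0$,
where $\eta$ is an indeterminate. Modulo $y-\eta$, the identity (\ref{identity}) gives
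$$\alpha^2F\equiv\alpha\eta x_1+\alpha'(\eta-l)+\alpha^2(F_3+F_4).$$
The right side has degree $1$ in $x_0,x_1$, with non-zero coefficient of $x_1$.
It defines a line, on which $y-\eta$ has degree at most $2$.

{\bf Case 4.} {\sl $Z$ is a double conic with $\delta=5$.}
The forms $a,a'$ are coordinates on $\bP^1$. Choose coordinates on $\Pi$ so that
$Z$ is parametrized by $(a^2:aa':a'^2)$. Take $u,w$ and
$$z_1=x_0u+x_1w,\qquad z_2=x_1u+x_2w.$$
Both $z_i$ lie in $I^{(2)}$ and in $(u,w)$, and at each point of $Z$ one of them
is tangential. By Lemma \ref{base} the four sections have no common zero.

Fixing their values, with $(u,w)\ne(0,0)$, gives a line in the
$(x_0,x_1,x_2)$-space with direction $(w^2,-uw,u^2)$.
This direction is the point $(a:a')=(w:-u)$ of $Z$, at which both $q$ and
$uA+wA'$ vanish. By (\ref{double}), $F$ has degree at most $2$ on the line.
\end{proof}

\begin{lem}\label{involution}
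Assume that $\psi$ contracts only finitely many curves.
Then $\psi$ is separable of degree $2$.
Its Galois involution $\tau_Z$ is an isomorphism in codimension one on $Y$, and
$$\tau_Z^*B\sim B,\qquad\tau_Z^*H\sim cB-H.$$
\end{lem}

\begin{proof}
Let $Y\to\overline Y\to\bP$ be the Stein factorization.
The first map is birational and small, so $\Cl\overline Y=\Cl Y$ has rank $2$.
The second is finite of degree at most $2$.
Suppose that it is an isomorphism or purely inseparable. Then it is a
homeomorphism, so every prime divisor on $\overline Y$ has a multiple which is
pulled back from $\bP$. This makes the rank of $\Cl\overline Y$ equal to $1$,
a contradiction.

Hence $\overline Y\to\bP$ is the quotient by an involution $\tau_Z$.
The involution fixes $B$, and $H+\tau_Z^*H$ is a pull-back from $\bP$.
Write $H+\tau_Z^*H\sim_\bQ c'B$. Intersecting with $B^2$ on $\overline Y$ gives
$2HB^2=c'B^3$. As $B^3$ is $2$ divided by the product of the weights, we get $c'=c$.
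Finally, $\Cl Y$ has no torsion.
\end{proof}

\begin{cor}\label{untwist}
Let $\cM\subset|nH|$ be without fixed components and assume $m=\mult_Z\cM>n$.
Then $\tau_Z$ exists, and the proper transform of $\cM$ by $\tau_Z$ is contained
in $|n'H|$, where
$$n'=n-(c-2)(m-n)<n.$$
\end{cor}

\begin{proof}
A curve $C'$ contracted by $\psi$ has $B\cdot C'=0$. It has $H\cdot C'>0$ because
$B$ is ample over $X$. The formula (\ref{class}) holds also for a node, and it gives
$\cM_Y\cdot C'<0$. So $C'$ is one of the finitely many base curves of $\cM_Y$,
and Lemma \ref{involution} applies. We obtain
$\tau_Z^*\cM_Y\sim mB-(m-n)(cB-H)$. Pushing this down to $X$ gives $n'$.
\end{proof}

\begin{exmp}\label{conic}
Let $k=\bC$. Fix five points $P_1,\ldots,P_5$ on a smooth conic
$Z=(u=w=q=0)$. Let $X$ be a general member of the linear system
$$\lambda q^2+uA+wA'+g=0,$$
where $\lambda\in\bC$, $g\in(u,w)^2$, and $A,A'$ are plane cubics through the
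five points. The base locus is $Z$, so $X$ is smooth outside $Z$.
On $Z$, the cubics $A$ and $A'$ have only the $P_i$ as common zeros.
Their linear parts at $P_i$ can be chosen arbitrarily, so these points are nodes
of $X$. A complex nodal quartic with at most $8$ nodes is factorial \cite{Ch}.
Thus $X$ is a factorial nodal quartic and $Z$ is of type (c).

Only finitely many lines on $X$ meet $Z$. Indeed, no line of $X$ lies in $\Pi$.
The other lines through points of $Z\setminus\{P_i\}$ form a 4-dimensional
family, and each imposes $4$ conditions on the linear system.
Those through a point $P_i$ form a 3-dimensional family, and each imposes $3$
conditions.

A curve contracted by $\psi$ lies in a member of the pencil in Lemma \ref{base}.
It is not contained in $E$, because $B$ is positive on the fibers and on $C$
(recall that $B^3=1/2$). By Case 4 above, it is therefore a line meeting $Z$.
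So Lemma \ref{involution} applies, and $\tau_Z^*H\sim7H-8E$.
The linear system defining $\tau_Z$ has $n=7$ and multiplicity $8$ along the conic.

Geometrically, for a general $x\in X$ the hyperplane spanned by $\Pi$ and $x$ is
tangent to $X$ at exactly one smooth point $p\in Z$.
The involution sends $x$ to the remaining point of $X$ on the line $\overline{px}$.
\end{exmp}

\section{Proofs of the main results}

We first treat the divisors whose center is a closed point.

\begin{lem}\label{node}
Let $P$ be a node of an arbitrary 3-fold $X$, let $\fa$ be a non-zero ideal, and
let $t>0$. If $t\cdot\mult_P\fa\le1$, then $\mld(P;X,\fa^t)\ge1$.
\end{lem}

\begin{proof}
Let $X_1\to X$ be the blow-up at $P$, with exceptional divisor
$E\simeq\bP^1\times\bP^1$. Put $\nu=\mult_P\fa$ and
$\fa\cO_{X_1}=I_E^\nu\cdot\fa_1$. Since $k_E=1$, every $G$ with center $P$ satisfies
$$a(G;X,\fa^t)=a(G;X_1,I_E\cdot\fa_1^t)+(2-t\nu)\,v_G(E).$$
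The last term is at least $1$. Suppose that the left side is less than $1$.
Then Theorem \ref{ioa} gives a point $P'\in E$ with $\mld(P';E,(\fa_1\cO_E)^t)<0$.

An element of $\fa$ of order $\nu$ defines a divisor $\Delta\subset E$ of bidegree
$(\nu,\nu)$ whose ideal is contained in $\fa_1\cO_E$.
Let $\ell$ be a ruling through $P'$, and write $\Delta=e\ell+\Delta'$ with
$\ell\not\subset\Delta'$. As $te\le1$, we get
$\mld(P';E,I_\ell\cdot I_{\Delta'}^t)<0$.
Theorem \ref{ioa} now gives $1<t\,\Delta'\cdot\ell=t\nu$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{contraction}]
Let $G$ be the exceptional divisor of $f$. Then $-G$ is $f$-ample.
Take $r$ sufficiently divisible, and put $\fa=f_*\cO_Y(-rG)$ and $t=k_G/r$.
Then $a(G;X,\fa^t)=1$. Since $Y$ is terminal, every other divisor with center $P$
has log discrepancy greater than $1$.
If $G$ is not the exceptional divisor of the blow-up at $P$, it follows that
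$t\cdot\mult_P\fa<1$. Increasing $t$ slightly, we contradict Lemma \ref{node}.
So the two divisors coincide. They determine the two morphisms, by
$Y=\Proj\bigoplus_jf_*\cO_Y(-jG)$.
\end{proof}

In the next four lemmas, $\cM\subset|nH|$ is a linear system without fixed
components on a factorial nodal quartic $X$, and $\fb$ is its base ideal.

\begin{lem}\label{smooth}
A smooth point is not the center of a maximal divisor.
\end{lem}

\begin{proof}
Suppose that $P$ is such a center. Take $D_1,D_2\in\cM$ without common components.
Take a hyperplane section $S$ through $P$ which is smooth at $P$ and contains no
component of $D_1\cap D_2$. Then $\mld(P;X,I_S\cdot\fb^{1/n})<0$.
By Theorems \ref{ioa} and \ref{surface}, there is a monomial valuation $v$ on $S$,
with weight $(w_1,w_2)$, such that $v(D_i|_S)>n(w_1+w_2)$ for $i=1,2$. Hence
$$4n^2=D_1\cdot D_2\cdot S\ge\frac{v(D_1|_S)\,v(D_2|_S)}{w_1w_2}
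>\frac{(w_1+w_2)^2}{w_1w_2}\,n^2\ge4n^2,$$
which is absurd. The first inequality follows by pulling back along the flat
cover $(\xi_1,\xi_2)\mapsto(\xi_1^{w_1},\xi_2^{w_2})$ of degree $w_1w_2$.
\end{proof}

We turn to curves. The following lemma replaces the use of Bertini's theorem.

\begin{lem}\label{half}
Let $\Pi$ be a plane such that $X\cap\Pi$ has an irreducible component of degree at
least $2$. Let $S$ be the section of $X$ by a general hyperplane containing $\Pi$.
Then the components of $X\cap\Pi$ are $\bQ$-Cartier on $S$, and any two distinct
components $C,C'$ satisfy
$$C\cdot C'\ge\tfrac12\deg C\cdot\deg C'\quad\mbox{on }S.$$
\end{lem}

\begin{proof}
Let $P\in C\cap C'$, and let $i_P$ be the intersection number of $C$ and $C'$ at $P$
in $\Pi$. If $X$ is smooth at $P$, then so is $S$, and $(C\cdot C')_P=i_P$.

Let $P$ be a node. Blow up $P$ in $\bP^4$, and denote proper transforms by a tilde.
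In the exceptional $\bP^3$, the variety $\widetilde X$ cuts out a smooth quadric
$E$, and $\widetilde\Pi$ cuts out a line $\ell$.
The curve $\widetilde S\cap E$ is the section of $E$ by a general plane through $\ell$.
Put $\mu=\mult_PC$ and $\mu'=\mult_PC'$, the usual multiplicities of the curves.

Assume $\ell\not\subset E$. The bilinear form of a smooth quadric surface is
non-degenerate in every characteristic, so not all planes through $\ell$ are
tangent to $E$. Thus $\widetilde S\cap E$ is a smooth conic. The surface
$\widetilde S$ is smooth along it, and $P\in S$ is of type $A_1$.
We put $\theta=1/2$.

Assume $\ell\subset E$. Then $\widetilde S\cap E=\ell+\ell'$, where the ruling
$\ell'$ meets $\ell$ at a general point.
The plane quartic $X\cap\Pi$ has multiplicity at least $3$ at $P$, and exactly $3$
because it is not a union of lines.
So the Cartier divisor $\widetilde X\cap\widetilde\Pi$ on $\widetilde S$ contains
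$\ell$ with multiplicity one, and it is smooth at $\ell\cap\ell'$.
Therefore $\widetilde S$ is smooth along $\ell+\ell'$, and $P\in S$ is of type $A_2$.
The curves $\widetilde C$ and $\widetilde C'$ do not meet $\ell'$.
We put $\theta=2/3$.

In both cases the intersection number of $\widetilde C$ and $\widetilde C'$ over $P$
is the length of their intersection. So it is the same on $\widetilde S$ as on
$\widetilde\Pi$, namely $i_P-\mu\mu'\ge0$. Pulling $C$ back to $\widetilde S$, we find
$$(C\cdot C')_P=(i_P-\mu\mu')+\theta\mu\mu'\ge i_P/2.$$

We have seen that $S$ is normal and $\bQ$-factorial near the points lying on two
components. Near any other point of a component, a multiple of that component is
the Cartier divisor $X\cap\Pi$. So the components are $\bQ$-Cartier.
Summing over $P$ and applying Bezout's theorem on $\Pi$, we obtain the inequality.
\end{proof}

\begin{lem}\label{plane}
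Let $\Gamma\subset X$ be an irreducible curve of degree $2$ or $3$ contained in a
plane $\Pi$. If $\Gamma$ has multiplicity one in $X\cap\Pi$, then
$\mult_\Gamma\cM\le n$.
\end{lem}

\begin{proof}
Write $X\cap\Pi=\Gamma+\sum e_i\Gamma_i$, and take $S$ as in Lemma \ref{half}.
That lemma gives $\Gamma_j\cdot\Gamma\ge\deg\Gamma_j$. Hence
\begin{equation}\label{negative}
\Gamma_j\cdot\sum e_i\Gamma_i=\deg\Gamma_j-\Gamma_j\cdot\Gamma\le0
\quad\mbox{for every }j.
\end{equation}
Suppose $\mult_\Gamma\cM>n$. A general member of $\cM$ cuts out on $S$ a cycle
$m\Gamma+\sum m_i\Gamma_i+R$, where $m>n$ and $R$ is effective with no component
in $\Pi$. Put $c_i=ne_i-m_i$. Then
$$R+(m-n)\Gamma\equiv\sum c_i\Gamma_i.$$
The left side has positive degree, so $t=\max_ic_i/e_i$ is positive.
Let $j$ attain this maximum. By (\ref{negative}),
$$0<\Gamma_j\cdot\bigl(R+(m-n)\Gamma\bigr)=\Gamma_j\cdot\sum c_i\Gamma_i
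\le t\,\Gamma_j\cdot\sum e_i\Gamma_i\le0,$$
a contradiction.
\end{proof}

\begin{lem}\label{curves}
An irreducible curve $\Gamma\subset X$ with $m=\mult_\Gamma\cM>n$ is of type
{\rm(b)} or {\rm(c)}.
\end{lem}

\begin{proof}
Intersecting two general members of $\cM$, we get $m^2\deg\Gamma\le4n^2$.
So $\deg\Gamma\le3$. By Lemma \ref{plane}, $\Gamma$ is a line, a double conic or a
twisted cubic. We use the notation of Section 3, together with (\ref{nef}) and
Lemma \ref{numbers}.

\medskip
{\bf Case 1.} {\sl $\Gamma$ is a line.}
We have to exclude $\delta=0$ and $\delta=3$.
If $\delta=0$, let $T\sim B$ be the proper transform of a general hyperplane
section through $\Gamma$. Then $B\cdot T\cdot B=0$ and $H\cdot T\cdot B=3$.
If $\delta=3$, the form $z$ in (\ref{line}) is linear.
The proper transform of $X\cap(z=0)$ is $T\sim H-2E=2B-H$.
Then $B\cdot T\cdot B=0$ and $H\cdot T\cdot B=2$.
Both contradict Lemma \ref{test} with $N=B$.

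\medskip
{\bf Case 2.} {\sl $\Gamma$ is a double conic.}
We have to exclude $\delta=6$ and $\delta\le4$.
If $\delta=6$, then $au+a'w$ is a tangential linear form. It gives a prime divisor
$T\sim2B-H$. For $N=H+B$ we have $B\cdot T\cdot N=0$ and $H\cdot T\cdot N=4$,
contrary to Lemma \ref{test}.

Let $\delta\le4$. Take the curve $C$ and a general member $S$ of the pencil in
Lemma \ref{base}. The class $B^2$ is a positive multiple of $C$, and
$B^3=\delta/2-2\le0$. So $B\cdot C\le0$.
On every other curve $B$ is non-negative, since $C$ is the base locus of the pencil.

For a general $D\in\cM_Y$, the divisor $D+(m-n)E\sim nB$ is effective and does not
contain $S$. Write
$$S\cdot\bigl(D+(m-n)E\bigr)=\gamma C+R,$$
where $R$ is effective and does not contain $C$.
By Lemma \ref{base}, $R$ contains a curve contracted by $Y\to X$. So $B\cdot R>0$.
On the other hand, $R$ is non-zero and numerically a multiple of $C$, necessarily
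a positive one. This gives $B\cdot R\le0$, a contradiction.

\medskip
{\bf Case 3.} {\sl $\Gamma$ is a twisted cubic.}
Some partial derivative of $F$ does not vanish identically on $\Gamma$, so
$\delta\le9$. Let $\Lambda\simeq\bP^3$ be the span of $\Gamma$, and let
$T\sim H-eE$ be the proper transform of $X\cap\Lambda$. Put $N=H+B$.
From $0\le H\cdot T\cdot N=8-3e$ we get $e\le2$, and hence $H\cdot T\cdot N>0$.
Moreover,
$$B\cdot T\cdot N=\delta/2-3\ \ \mbox{if }e=1,\qquad
B\cdot T\cdot N=\delta-11\ \ \mbox{if }e=2.$$
By Lemma \ref{test}, only the case $e=1$, $\delta\ge7$ remains.

Let $J'$ be the ideal of $\Gamma$ in $\Lambda$. The bundle $J'/J'^2$ has rank $2$
and degree $-10$. Since $e=1$, the equation $F|_\Lambda$ induces a non-zero map
$\cO_{\bP^1}(-12)\to J'/J'^2$. Let $\delta'\ge\delta$ be the number of its zeros,
counted with multiplicity, and let $\cL$ be the saturation of its image.
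The inverse image of $\cL$ in $J'$ is the ideal $I_R$ of a curve
$R\subset\Lambda$ of degree $6$, and
$$J'/I_R\simeq\cO_{\bP^1}(2-\delta').$$

The quadrics through $\Gamma$ in $\Lambda$ are irreducible and form a vector space
of dimension $3$. The cubics through $\Gamma$ form one of dimension $10$.
If $\delta'\ge8$, then $R$ imposes at most one further condition on the quadrics.
So $R$ lies on two of them, which is impossible as $\deg R>4$.
Hence $\delta'=\delta=7$.

Now $R$ imposes at most $2$ further conditions on the quadrics and at most $5$ on
the cubics. So it lies on a quadric, and on a cubic which does not contain this
quadric. Their complete intersection has degree $6$ and no embedded points, so it
equals $R$. In particular $I_R(3)$ is globally generated.

Because $\delta'=\delta$, the restriction to $\Lambda$ of a tangential function $z$
is a local generator of $\cL$. Since $I^{(2)}=I^2+(z)$ locally, it follows that
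$I^{(2)}\cO_{X\cap\Lambda}=I_R\cO_{X\cap\Lambda}$.
Therefore $N'=3H-2E=H+2B$ is globally generated on $T$. Finally,
$$B\cdot T\cdot N'=HB^2+2B^3=0,\qquad H\cdot T\cdot N'=6,$$
which contradicts Lemma \ref{test}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{centers}]
Let $Z$ be the center of a maximal divisor $G$.
It is not a surface, since $\cM$ has no fixed components, and it is not a smooth
point, by Lemma \ref{smooth}. If $Z$ is a node, then $\mult_Z\cM>n$ by
Lemma \ref{node}.

Let $Z$ be a curve. The local ring of $X$ at the generic point of $Z$ is regular of
dimension $2$, and $G$ is obtained from it by successive blow-ups of closed points.
The orders of the weak transforms of $\fb$ do not increase along this sequence.
If $\mult_Z\cM\le n$, all these orders are at most $n$, and then
$v_G(\fb)\le nk_G$. Hence $\mult_Z\cM>n$.
The last assertion of the theorem is Lemma \ref{curves}.
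\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $V\to U$ be a Mori fiber space and $\varphi:X\dashrightarrow V$ a birational map.
Fix $M_V$ and define $\cM\subset|nH|$ as in Lemma \ref{nf}.
If $\varphi$ is not an isomorphism, then Lemma \ref{nf} and Theorem \ref{centers}
give $Z$ of type (a), (b) or (c) with $\mult_Z\cM>n$.
By Corollary \ref{untwist}, replacing $\varphi$ by $\varphi\circ\tau_Z$ makes the
positive integer $n$ smaller. After finitely many steps we reach an isomorphism
$$\varphi\circ\tau_{Z_1}\circ\cdots\circ\tau_{Z_r}:X\longrightarrow V.$$
This proves the rigidity. The case $V=X$ gives the generators of $\Bir X$.
\end{proof}

\end{document}
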